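\documentclass[a4paper, 11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

\begin{document}

\title{\textbf{Tangent cones to positive-$(1,1)$ cycles\\ via a weight with two poles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: \textit{We give a short proof of a theorem of Bellettini on positive-$(1,1)$ normal cycles in almost complex manifolds: if points of density at least $\ka$ approach $x_0$ along a complex direction, then every tangent cone at $x_0$ contains the corresponding line with multiplicity at least $\ka$. In particular the tangent cone is unique when the density at $x_0$ is a limit of densities at other points tending to $x_0$. The proof is an integration by parts against one explicit function. It uses neither pseudoholomorphic disks nor an algebraic blow up.}

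\section{Introduction}
\label{intro}

The first description of a current near a singular point comes from its \textit{tangent cones}, the limits of its dilations around that point. These limits are produced by compactness, so they might depend on the sequence of scales. Deciding whether they do is a basic problem of regularity theory.

\medskip

For integral cycles of dimension $2$ the tangent cone is unique in the mass-minimizing case, by work of B.~White \cite{W}, and in the semi-calibrated case, by work of D.~Pumberger and T.~Rivi\`ere \cite{PR}. Normal cycles behave differently. C.~O.~Kiselman \cite{Kis} found positive cycles in complex Euclidean space having several tangent cones at one point; see also \cite{Bl}, \cite{BDM}. C.~Bellettini \cite{B} proved that, for positive-$(1,1)$ cycles in any almost complex manifold, this can only happen where the density jumps above all nearby values. The purpose of this note is to give an elementary proof of his result.

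\medskip

\textbf{Setting}. Throughout, $(\Mc,J)$ is a smooth almost complex manifold of dimension $2n+2\geq 4$, $\om$ is a compatible $2$-form, not necessarily closed, and $g=\om(\cdot,J\cdot)$. We write a $2$-dimensional current of finite mass as
$$T(\beta)=\int\langle\beta,\vec T\rangle\,d\|T\|,$$
where $\|T\|$ is its mass measure. It is a \textit{positive-$(1,1)$} (or \textit{$\om$-positive}) \textit{normal cycle} if $\p T=0$ and if, $\|T\|$-almost everywhere, $\vec T$ is a convex combination of $2$-vectors $v\wedge Jv$ with $|v|_g=1$. In particular $\langle\om,\vec T\rangle=1$. For such a cycle the \textit{density}
$$\nu(x):=\lim_{r\to0}\frac{\|T\|(\{\operatorname{dist}_g(\cdot,x)<r\})}{\pi r^2}$$
exists at every point. In normal coordinates $z$ centered at $x_0$, let $T_r$ be the push-forward of $T$ by $z\mapsto z/r$. A \textit{tangent cone} at $x_0$ is a weak limit of $T_{r_k}$ for some $r_k\to0$. We regard it as a current in the whole of $T_{x_0}\Mc$. Restricting to the unit ball, as in \cite{B}, turns the lines below into disks.

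\begin{thm}[Bellettini \cite{B}]
\label{thm:main1}
Let $T$ be a positive-$(1,1)$ normal cycle in $(\Mc,J,\om,g)$ and let $\nu(x_0)>0$. Suppose that $\nu(x_m)\to\nu(x_0)$ for some points $x_m\neq x_0$ converging to $x_0$. Then $T$ has exactly one tangent cone at $x_0$, namely $\nu(x_0)\llbracket L\rrbracket$ for a complex line $L\subset T_{x_0}\Mc$.
\end{thm}

We also prove the stronger form of this statement given in \cite{B}; it is theorem \ref{thm:main2} below.

\medskip

When $J$ is integrable, theorem \ref{thm:main1} is a consequence of Siu's theorem \cite{Siu} that the sets $\{\nu\geq c\}$, $c>0$, are analytic; see \cite{E} for a discussion of the almost complex case. The only proof for general $J$ that we know of is the original one. It foliates a sector by $J$-holomorphic disks through $x_0$, straightens them, and blows up the point algebraically. One then shows that the lifted structure is Lipschitz, that the lifted current has finite mass and no boundary, and that lifting preserves densities and commutes with passing to a tangent cone. Upper semi-continuity of the density on the blow up concludes the argument. Bellettini later applied this method to integral cycles in \cite{B2}, \cite{B3}. For the particular cycles induced by pseudoholomorphic maps, see \cite{CR}, \cite{Ca}.

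\medskip

\textbf{Sketch of the proof}. We stay in one chart, with $x_0=0$, and use the \emph{constant} complex structure $J_0=J(0)$. Given a point $a\neq0$, let $P_a$ be the orthogonal projection with kernel $\C a$. The function
\be
\label{eq:weight}
u_{a,\eps}(z):=\log\left(\eps\,|P_az|^2+|z|^2\,|z-a|\right),\qquad 0<\eps\leq1,
\ee
is plurisubharmonic for $J_0$ and has poles at $0$ and $a$. By Stokes' theorem, its flux along $T$ through a sphere around both poles is, up to a small error, at least the sum of their contributions, which is $\nu(0)+\frac12\nu(a)$. The error is small because the defect of positivity is \emph{quadratic} in $J-J_0$.

When $a\to0$ along a line $L$, the weight behaves near the origin like $\frac32\log|z|^2$ on $L$ and like $\log|z|^2$ on every other line. Its flux along a tangent cone, through a small sphere, is therefore close to $\nu(0)$ plus half the multiplicity of $L$. Comparing the two values bounds this multiplicity from below.

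\medskip

Measuring a positive current with a plurisubharmonic weight is the method of Demailly's generalized Lelong numbers \cite{D}, and anisotropic weights go back to Kiselman (see \cite{Kis2}). In the integrable case, weights with several poles are a known way to bound sums of Lelong numbers, see for instance \cite{Co}, and the limits of such weights as the poles collide are studied in \cite{MRST}. The idea that the densities at the points $x_m$ leave a trace at their limiting direction is Bellettini's. What we add is the choice (\ref{eq:weight}), together with the estimate showing that it needs no adaptation to $J$.

Section \ref{cones} recalls the classical background, which is proved in the appendix. Section \ref{flux} contains two elementary lemmas, section \ref{poles} the main inequality, and section \ref{proof} the conclusion.

\section{Densities and tangent cones}
\label{cones}

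Fix normal coordinates at $x_0$ in which $(J,\om,g)$ equals, at the origin, the standard triple $(J_0,\om_0,g_0)$ of $\C^{n+1}$. Norms $|\cdot|$ and open balls $B_r(a)$ are Euclidean, and points of $\CP^n$ are viewed as complex lines $L\subset\C^{n+1}$. The letter $C$ denotes constants that depend only on $T$ and on $(J,\om,g)$ in this chart. We shrink the chart so that $g$ is comparable to $g_0$ and
\be
\label{eq:lip}
|J-J_0|+|\om-\om_0|+|g-g_0|\leq C|z|.
\ee

We need two classical facts. The first follows from the almost monotonicity of the mass ratio \cite{PR}, and the second is the description of positive cones, see \cite{Bl}.

\begin{Prop}
\label{Prop:basic}
\emph{(i)} There is $R\in(0,1]$ such that, for $|a|\leq R$ and $0<r\leq2R$,
\be
\label{eq:mass}
\|T\|(B_r(a))\leq Cr^2,\qquad
\frac{(T\res B_r(a))(\om_0)}{\pi r^2}\geq\nu(a)-C(|a|+r).
\ee

\emph{(ii)} Every sequence $r_k\to0$ has a subsequence along which $T_{r_k}$ converges, on continuous compactly supported forms, to a current
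\be
\label{eq:cone}
T_\infty=\int_{\CP^n}\llbracket L\rrbracket\,d\tau(L),
\ee
where $\tau$ is a positive measure of total mass $\nu(0)$.
\end{Prop}

The measure $\tau$ may depend on the sequence. The next theorem identifies atoms that all these measures have in common.

\begin{thm}[Bellettini \cite{B}]
\label{thm:main2}
Let $T$ be a positive-$(1,1)$ normal cycle in $(\Mc,J,\om,g)$. Let $x_m\neq x_0$ be points converging to $x_0$, with $\liminf_m\nu(x_m)\geq\ka>0$. In the coordinates above, let $A\subset\CP^n$ be the set of accumulation points of the sequence of lines $\C x_m$.

Then $A$ has at most $\nu(x_0)/\ka$ elements and, for every tangent cone $T_\infty$ at $x_0$, the current $T_\infty-\ka\sum_{L\in A}\llbracket L\rrbracket$ is an $\om_{x_0}$-positive cone.
\end{thm}

\section{The flux of a weight}
\label{flux}

The operator $d^c$ and the word plurisubharmonic always refer to $J_0$. We normalize $d^cu:=-\frac1{4\pi}\,du\circ J_0$, so that $dd^c|z|^2=\om_0/\pi$.

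Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then $dp(s):=-\chi'(s)\,ds$ is a probability measure on $[\frac12,1]$. Set $\chi_{a,r}(z):=\chi(|z-a|/r)$. For a $2$-cycle $S$ of locally finite mass, and a function $u$ that is smooth near the annulus $\{r/2\leq|z-a|\leq r\}$, define the \textbf{flux}
$$F_S(u;a,r):=S(d^cu\wedge d\chi_{a,r}).$$
If $\eta$ is a test function and $u$ is smooth near its support, the identity $S(d(\eta\,d^cu))=0$ reads
\be
\label{eq:stokes}
S(d^cu\wedge d\eta)=S(\eta\,dd^cu).
\ee

\begin{lem}[\textbf{two computations of the flux}]
\label{lem:flux}
\emph{(a)} For every such cycle $S$,
$$F_S(\log|z-a|^2;a,r)=\int\frac{(S\res B_{sr}(a))(\om_0)}{\pi s^2r^2}\,dp(s).$$

\emph{(b)} Let $T_{r_k}\to T_\infty$ as in \emph{(\ref{eq:cone})}. Suppose that the functions $u_k(r_kz)$ converge up to additive constants, in $C^1(\{\frac12\leq|z|\leq1\})$, to a function $U$ whose restriction to each line $L$ has the form $U_L(|z|)$. Then
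$$\lim_{k\to\infty}F_T(u_k;0,r_k)=\int_{\CP^n}\int\frac s2\,U_L'(s)\,dp(s)\,d\tau(L).$$
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:flux}}]
(a) We may take $a=0$ and $r=1$. Put $\psi(t):=\int_t^\infty s^{-2}\,dp(s)$, so that $\psi'(t)=\chi'(t)/t^2$. Then
$$d^c\log|z|^2\wedge d\chi_{0,1}=d^c|z|^2\wedge d\big(\psi(|z|)\big).$$
By (\ref{eq:stokes}) the flux equals $\frac1\pi S(\psi(|z|)\,\om_0)$, and Fubini's theorem gives the formula.

(b) By dilation, $F_T(u_k;0,r_k)=F_{T_{r_k}}(u_k(r_k\,\cdot);0,1)$. The test forms converge uniformly and the masses in $B_1(0)$ are bounded, so the limit is $F_{T_\infty}(U;0,1)$. In polar coordinates $(s,\theta)$ on $L$ we have $d^cU=\frac s2U_L'(s)\frac{d\theta}{2\pi}$. Hence $\int_Ld^cU\wedge d\chi_{0,1}=\int\frac s2U_L'(s)\,dp(s)$, and we integrate in $\tau$.
\end{proof}

The next lemma accounts for the difference between $J$ and $J_0$.

\begin{lem}[\textbf{the defect of positivity is quadratic}]
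\label{lem:defect}
Let $f$ be smooth and positive on an open subset of the chart, with $u=\log f$ plurisubharmonic. Then, $\|T\|$-almost everywhere on that set,
$$\langle dd^cu,\vec T\rangle\geq-C\,|z|^2\,\frac{|D^2f|}{f}.$$
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:defect}}]
The symmetric bilinear form
$$h(v,w):=dd^cu(v,J_0w)=\tfrac1{4\pi}\left(D^2u(v,w)+D^2u(J_0v,J_0w)\right)$$
is positive semi-definite by assumption. Since $D^2u\leq D^2f/f$, it also satisfies $h(w,w)\leq|w|^2|D^2f|/f$. Given $v$ with $|v|_g=1$, write $Jv=J_0(v+e)$; by (\ref{eq:lip}), $|e|\leq C|z|$. Completing the square,
$$dd^cu(v,Jv)=h(v,v+e)=h\left(v+\tfrac e2,v+\tfrac e2\right)-\tfrac14h(e,e)\geq-C|z|^2\frac{|D^2f|}f.$$
The lemma follows by taking convex combinations.
\end{proof}

\section{A weight with two poles}
\label{poles}

\begin{Prop}
\label{Prop:twopoles}
Let $0<r\leq R$, $0<|a|\leq r/4$ and $0<\eps\leq1$. Then the function $u_{a,\eps}$ in \emph{(\ref{eq:weight})} satisfies
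$$F_T(u_{a,\eps};0,r)\geq\nu(0)+\tfrac12\,\nu(a)-Cr^{2/3},$$
with $C$ independent of $r$, $a$ and $\eps$.
\end{Prop}

\begin{proof}[\textbf{proof of proposition \ref{Prop:twopoles}}]
Write $u=u_{a,\eps}=\log f$, where
$$f=\eps|P_az|^2+|z|^2|z-a|.$$
The function $f$ is smooth and positive outside $\{0,a\}$. Each of its two summands has plurisubharmonic logarithm. Hence $u$ is plurisubharmonic, because $(s,t)\mapsto\log(e^s+e^t)$ is convex and increasing in each variable.

\medskip

\textit{Step 1: integration by parts}. Let $\delta:=|a|^3$ and $0<\rho<|a|/2$. The balls $B_\rho(0)$ and $B_\delta(a)$ are disjoint and contained in $B_{r/2}(0)$. So
$$\eta:=\chi_{0,r}-\chi_{0,\rho}-\chi_{a,\delta}$$
takes values in $[0,1]$ and vanishes near both poles. On its support we have $|a|^3/2\leq|z-a|<2r$, and therefore $|z|\leq|z-a|+|a|\leq C|z-a|^{1/3}$. From
$$f\geq|z|^2|z-a|,\qquad|D^2f|\leq C\left(1+\frac{|z|^2}{|z-a|}\right)$$
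we get, on the support of $\eta$,
$$|z|^2\,\frac{|D^2f|}f\leq C\left(\frac1{|z-a|}+\frac{|z|^2}{|z-a|^2}\right)\leq\frac C{|z-a|^{4/3}}.$$
Apply (\ref{eq:stokes}) and lemma \ref{lem:defect}, and then the upper bound in (\ref{eq:mass}) on dyadic annuli around $a$:
\be
\label{eq:three}
\begin{split}
F_T(u;0,r)&-F_T(u;0,\rho)-F_T(u;a,\delta)=T(\eta\,dd^cu)\\
&\geq-C\int_{B_{2r}(a)\setminus\{a\}}\frac{d\|T\|}{|z-a|^{4/3}}
\geq-C\sum_{j\geq0}(2^{-j}r)^{2/3}\geq-Cr^{2/3}.
\end{split}
\ee

\medskip

\textit{Step 2: the pole at $a$}. Since $P_aa=0$, we can write
$$u=\tfrac12\log|z-a|^2+\log q,\qquad q:=|z|^2+\eps\,\frac{|P_a(z-a)|^2}{|z-a|}.$$
On $B_\delta(a)\setminus\{a\}$ we have $q\geq|a|^2/4$ and $|\nabla q|\leq5$, so that
$$|F_T(\log q;a,\delta)|\leq\frac{C}{|a|^2\,\delta}\,\|T\|(B_\delta(a))\leq\frac{C\delta}{|a|^2}=C|a|.$$
Lemma \ref{lem:flux}(a) and the lower bound in (\ref{eq:mass}) give $F_T(\log|z-a|^2;a,\delta)\geq\nu(a)-C|a|$. Thus
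\be
\label{eq:polea}
F_T(u;a,\delta)\geq\tfrac12\,\nu(a)-C|a|.
\ee

\medskip

\textit{Step 3: the pole at $0$}. Keep $r$, $a$, $\eps$ fixed and choose $\rho_j\to0$ such that $T_{\rho_j}$ converges to a cone as in (\ref{eq:cone}). In $C^1(\{\frac12\leq|z|\leq1\})$,
$$u(\rho_jz)-2\log\rho_j\ \longrightarrow\ \log\left(\eps|P_az|^2+|a|\,|z|^2\right).$$
On each complex line through $0$ the limit is $2\log|z|$ plus a constant. By lemma \ref{lem:flux}(b), $F_T(u;0,\rho_j)\to\nu(0)$. We insert this and (\ref{eq:polea}) in (\ref{eq:three}), and use $|a|\leq r^{2/3}$.
\end{proof}

\begin{oss}
With the symmetric choice $|z|^2|z-a|^2$ in (\ref{eq:weight}), the bound in step 1 would be of order $|z-a|^{-2}$, and the dyadic sum would diverge. This is why the pole at $a$ is given only half the weight of the other one. The factor $\frac12$ will cancel in the next section.
\end{oss}

\section{Proof of the theorems}
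\label{proof}

\begin{proof}[\textbf{proof of theorem \ref{thm:main2}}]
Let $T_\infty=\lim T_{r_k}$ be any tangent cone, with measure $\tau$ as in (\ref{eq:cone}), and let $L_*\in A$. We claim that $\tau(\{L_*\})\geq\ka$.

Choose a subsequence $a_k=x_{m_k}$ such that $\C a_k\to L_*$ and $|a_k|/r_k\to0$. Then $P_{a_k}$ converges to the orthogonal projection $P$ with kernel $L_*$. Fix $N>0$ and set $u_k:=u_{a_k,\eps_k}$ with $\eps_k:=Nr_k$. Proposition \ref{Prop:twopoles} applies for large $k$ and gives
\be
\label{eq:lower}
\liminf_{k\to\infty}F_T(u_k;0,r_k)\geq\nu(0)+\frac\ka2.
\ee
On the other hand, in $C^1(\{\frac12\leq|z|\leq1\})$,
$$u_k(r_kz)-3\log r_k=\log\left(N|P_{a_k}z|^2+|z|^2\Big|z-\frac{a_k}{r_k}\Big|\right)\longrightarrow\log\left(N|Pz|^2+|z|^3\right).$$
On a line $L$ the ratio $|Pz|^2/|z|^2$ is a constant $\sigma(L)\geq0$, which vanishes exactly when $L=L_*$. The limit function therefore restricts to $U_L(s)=2\log s+\log(N\sigma(L)+s)$, and for $s\leq1$
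$$\frac s2\,U_L'(s)=1+\frac12\,\frac s{s+N\sigma(L)}\leq1+\frac12\,\frac1{1+N\sigma(L)}.$$
Since $\tau(\CP^n)=\nu(0)$, lemma \ref{lem:flux}(b) and (\ref{eq:lower}) yield
$$\ka\leq\int_{\CP^n}\frac{d\tau(L)}{1+N\sigma(L)}.$$
As $N\to\infty$ the right-hand side tends to $\tau(\{L_*\})$ by dominated convergence. This proves the claim.

Every element of $A$ is thus an atom of $\tau$ of mass at least $\ka$. So $A$ has at most $\nu(0)/\ka$ elements, and $\tau-\ka\sum_{L\in A}\delta_L$ is a positive measure. Through (\ref{eq:cone}) this measure represents $T_\infty-\ka\sum_{L\in A}\llbracket L\rrbracket$, which is therefore a positive cone.
\end{proof}

\begin{proof}[\textbf{proof of theorem \ref{thm:main1}}]
Apply theorem \ref{thm:main2} with $\ka=\nu(x_0)$. By compactness of $\CP^n$ we can fix a line $L\in A$. The measure of any tangent cone has total mass $\nu(x_0)$ and gives at least this mass to $L$. Hence every tangent cone equals $\nu(x_0)\llbracket L\rrbracket$.
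\end{proof}

\begin{oss}
The whole argument, appendix included, uses only Lipschitz bounds on $J$, $\om$ and $g$. Both theorems therefore hold for Lipschitz structures, with normal coordinates replaced by any smooth chart in which the triple is standard at the origin.
\end{oss}

\appendix
\section{Appendix}

For completeness we include the standard arguments for proposition \ref{Prop:basic}. From section \ref{flux} they use only (\ref{eq:stokes}) and lemma \ref{lem:flux}(a), which hold for any cycle of locally finite mass.

\begin{proof}[\textbf{proof of proposition \ref{Prop:basic}}]
(i) Let $a$ be close to $0$. Denote by $|\cdot|_a$ and $\om_a$ the norm of $g$ and the form $\om$ with coefficients frozen at $a$. Set $E_r:=\{|z-a|_a<r\}$ and $m(r):=\|T\|(E_r)$. The $1$-form $\lambda:=\frac12\om_a(z-a,\cdot)$ satisfies $d\lambda=\om_a$, and on $E_r\setminus\{a\}$ we have
$$\langle\om_a,\vec T\rangle\geq1-Cr,\qquad\big|\langle d|z-a|_a\wedge\lambda,\vec T\rangle\big|\leq(1+Cr)\frac r2.$$
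Test $\p T=0$ on $\phi(|z-a|_a)\lambda$, where $\phi$ is a smooth cut-off decreasing from $1$ to $0$ on $[r,r+t]$ with $|\phi'|\leq(1+t)/t$. Letting $t\to0$ we find, wherever $m$ is differentiable,
$$(1-Cr)\,m(r)\leq(1+Cr)\,\frac r2\,m'(r).$$
So $m'\geq(2/r-C)\,m$ almost everywhere on an interval $(0,r_0)$, with $C$ and $r_0$ independent of $a$. As $m$ is non-decreasing, its distributional derivative is at least $m'$. Hence $e^{Cr}m(r)/r^2$ is non-decreasing.

The set $E_r$ lies between geodesic balls of radii $(1\pm Cr)r$ around $a$. It follows that $\nu(a)$ exists and that
$$\pi\,\nu(a)\,e^{-Cr}r^2\leq m(r)\leq Cr^2.$$
In particular $\nu(a)\leq C$. To obtain (\ref{eq:mass}) for $R$ small, note that $E_{(1-C|a|)r}\subset B_r(a)\subset E_{(1+C|a|)r}$ and that $\langle\om_0,\vec T\rangle\geq1-C(|a|+r)$ on $B_r(a)$.

\medskip

(ii) By (i) the masses of $T_{r_k}$ are locally uniformly bounded. A subsequence thus converges, in the sense of vector-valued measures, to a cycle $S$ in $\C^{n+1}$. By (\ref{eq:lip}), on compact sets the orienting $2$-vector of $T_{r_k}$ is at distance $O(r_k)$ from the closed convex cone generated by the $2$-vectors $v\wedge J_0v$. So $S$ is positive for $J_0$. Since $\langle\om_0,\vec T\rangle=1+O(|z|)$, we have
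\be
\label{eq:conemass}
\|S\|(B_s(0))=(S\res B_s(0))(\om_0)=\pi\,\nu(0)\,s^2
\ee
whenever $\|S\|(\p B_s(0))=0$, and hence for all $s>0$. In particular $\|S\|(\{0\})=0$.

By lemma \ref{lem:flux}(a), $F_S(\log|z|^2;0,r)$ does not depend on $r$. Then (\ref{eq:stokes}) gives $S\big((\chi_{0,r}-\chi_{0,\rho})\,dd^c\log|z|^2\big)=0$ for all $0<\rho<r$. Now
$$dd^c\log|z|^2(v,J_0v)=\frac{|P_zv|^2}{\pi|z|^2}$$
is non-negative and vanishes only for $v\in\C z$. Therefore $\vec S=X\wedge Y/|z|^2$ almost everywhere, where $X(z)=z$ and $Y(z)=J_0z$.

Put $\mu:=|z|^{-2}\|S\|$ on $\C^{n+1}\setminus\{0\}$. The forms $\theta_1=d\log|z|$ and $\theta_2=4\pi\,d^c\log|z|$ are dual to $X,Y$, and their differentials vanish on $X\wedge Y$. For $\varphi\in C_c^\infty(\C^{n+1}\setminus\{0\})$, testing $\p S=0$ on $\varphi\theta_1$ and $\varphi\theta_2$ gives
$$\int Y\varphi\,d\mu=\int X\varphi\,d\mu=0.$$
So $\mu$ is invariant under the flows of $X$ and $Y$, that is, under multiplication by $\C^*$. Apply the uniqueness of Haar measure in local trivializations of the $\C^*$-bundle $\C^{n+1}\setminus\{0\}\to\CP^n$. It shows that $\mu$ is the integral of the invariant measures $|z|^{-2}\mathcal H^2\res L$ on the fibres against a positive measure $\tau$ on $\CP^n$. Thus $S$ has the form (\ref{eq:cone}), and (\ref{eq:conemass}) gives $\tau(\CP^n)=\nu(0)$.
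\end{proof}

\begin{thebibliography}{99}

\bibitem{B} C.~Bellettini, \textit{Tangent cones to positive-$(1,1)$ De Rham currents}, arXiv:1106.4776; announced in C. R. Math. Acad. Sci. Paris 349 (2011), 1025--1029.

\bibitem{B2} C.~Bellettini, \textit{Uniqueness of tangent cones to positive-$(p,p)$ integral cycles}, Duke Math. J. 163 (2014); arXiv:1111.1652.

\bibitem{B3} C.~Bellettini, \textit{Rate of decay for the mass ratio of pseudo-holomorphic integral $2$-cycles}, arXiv:1507.06548.

\bibitem{Bl} M.~Blel, \textit{Sur le c\^one tangent \`a un courant positif ferm\'e}, J. Math. Pures Appl. 72 (1993), 517--536.

\bibitem{BDM} M.~Blel, J.-P.~Demailly and M.~Mouzali, \textit{Sur l'existence du c\^one tangent \`a un courant positif ferm\'e}, Ark. Mat. 28 (1990), 231--248.

\bibitem{Ca} R.~Caniato, \textit{Sharp partial regularity of weakly pseudoholomorphic maps into projective algebraic varieties}, arXiv:2611.24815.

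\bibitem{CR} R.~Caniato and T.~Rivi\`ere, \textit{The unique tangent cone property for weakly holomorphic maps into projective algebraic varieties}, Duke Math. J. 172 (2023).

\bibitem{Co} D.~Coman, \textit{Entire pluricomplex Green functions and Lelong numbers of projective currents}, Proc. Amer. Math. Soc. 134 (2006), 1927--1935.

\bibitem{D} J.-P.~Demailly, \textit{Nombres de Lelong g\'en\'eralis\'es, th\'eor\`emes d'int\'egralit\'e et d'analyticit\'e}, Acta Math. 159 (1987), 153--169.

\bibitem{E} F.~Elkhadhra, \textit{Poincar\'e-Lelong formula, $J$-analytic subsets and Lelong numbers of currents on almost complex manifolds}, arXiv:1211.0106.

\bibitem{Kis} C.~O.~Kiselman, \textit{Tangents of plurisubharmonic functions}, in International Symposium in Memory of Hua Loo Keng, Vol.~II, Springer, 1991, 157--167.

\bibitem{Kis2} C.~O.~Kiselman, \textit{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994), 173--197.

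\bibitem{MRST} J.~I.~Magn\'usson, A.~Rashkovskii, R.~Sigurdsson and P.~J.~Thomas, \textit{Limits of multipole pluricomplex Green functions}, arXiv:1103.2296.

\bibitem{PR} D.~Pumberger and T.~Rivi\`ere, \textit{Uniqueness of tangent cones for semicalibrated integral $2$-cycles}, Duke Math. J. 152 (2010), 441--480.

\bibitem{Siu} Y.-T.~Siu, \textit{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

\bibitem{W} B.~White, \textit{Tangent cones to two-dimensional area-minimizing integral currents are unique}, Duke Math. J. 50 (1983), 143--160.

\end{thebibliography}

\end{document}
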